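# Optimal locally repairable codes with availability: existence and field size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systematic linear codes in which each information symbol has t disjoint repair groups of size at most r, each containing one parity symbol. Cai, Cheng, Fan and Tang constructed distance-optimal codes of this kind with distance d > t+1 from resolvable packings and MDS codes. Their construction needs a field of size q > k, where k is the dimension.

We remove the resolvability hypothesis and show that optimal codes exist for every d ≥ t+1 and every k ≥ 4r·max(r,t). We then show that the dimension can be much larger than the field size. For fixed r, t ≥ 2 and 2t+3 ≤ d ≤ 2t²+2t+2, the largest dimension of an optimal code over $\mathbb F_q$ is $\Theta(q^{t+1})$. For every larger fixed d it is $\Omega(q^{\gamma})$ and $O(q^{t+1})$, with an explicit γ > t.

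## 1. Introduction

### 1.1 Setting

Throughout, $r,t\ge2$ and $k\ge r$. Consider a linear $[n,k,d]_q$ code with generator matrix $G=(I_k\mid P)$. Call a column of $P$ *light* if it has at most $r$ nonzero entries.

The code is an **$(r,t)$-code** if, for each $i\in[k]$, there are $t$ light columns whose supports pairwise intersect exactly in $\{i\}$. This is the information $(r,\delta)_c$-locality of [1], with $\delta=t+1$ and one check symbol per repair group. Rawat, Papailiopoulos, Dimakis and Vishwanath [2] proved that every $(r,t)$-code satisfies
$$d\le n-k-\lceil kt/r\rceil+t+1. \tag{1}$$
The code is **optimal** if equality holds. It is **update-optimal** if every row of $G$ has weight exactly $d$. We write
$$b=\lceil kt/r\rceil,\qquad h=d-t-1,$$
so that an optimal code has length $k+b+h$.

A **tight packing** on $k$ points is an indexed family of $b$ blocks of size at most $r$, such that every point lies in exactly $t$ blocks and any two points lie in at most one common block. It is *resolvable* if its blocks split into $t$ partitions of the point set.

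### 1.2 Previous results

Rawat et al. [2] attain (1) when $r\mid k$ and a resolvable tight packing exists. Cai, Cheng, Fan and Tang [1] show that every $(r,t)$-code gives rise to a packing, and they give two constructions.

- For $d=t+1$, any tight packing gives an optimal binary code [1, Theorem 4].
- For $d>t+1$, a resolvable tight packing and a $[k+d-1,k,d]_q$ MDS code give an optimal, update-optimal code [1, Theorem 5].

The second construction has two limitations. Resolvability forces $t\lceil k/r\rceil=\lceil kt/r\rceil$, which means $r\mid k$ when $t\ge r$. The MDS code forces $k\le q-1$.

Further optimal families appear in [3, 4, 5]. The codes of [6] meet a different bound, which does not assume one parity per repair group. To my knowledge, for $t\ge2$ and $d\ge2t+3$, the order of the largest dimension of a code attaining (1) was unknown, and no construction with dimension superlinear in $q$ was available.

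Superlinear length is known in related models without multiple disjoint repair groups. For ordinary locality, see Guruswami, Xing and Yuan [7] and Xing and Yuan [8]. For codes whose local codes have distance $\delta$, see Cai and Schwartz [9] and Kong, Wang and Ge [10]. In that model, length $\Omega(q^\delta)$ is known for $2\delta+1\le d\le3\delta$.

### 1.3 New results

**Theorem 1 (existence).** Let $k\ge2r$ and $d\ge t+1$. The following are equivalent.

1. An optimal $(r,t)$-code of dimension $k$ and distance $d$ exists over some finite field.
2. A tight packing on $k$ points exists.
3. An optimal, update-optimal $(r,t)$-code of dimension $k$ and distance $d$ exists over every $\mathbb F_q$ with $q\ge k+d+rt$.

These statements hold if $k\ge4r\max(r,t)$, and they fail if $k<\frac12r\max(r,t)$.

**Theorem 2 (necessary field size).** Suppose that an optimal $(r,t)$-code of dimension $k$ and distance $d$ exists over $\mathbb F_q$.

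- (a) If $d\ge2t+1$ and $k\ge2r^2$, then $(q-1)^t\ge r$.
- (b) If $d\ge2t+3$, then $k\le(q-1)^{t+1}+r-1$.

Let $I_j(q)=q^j/j+O(q^{j/2})$ denote the number of monic irreducible polynomials of degree $j$ over $\mathbb F_q$.

**Theorem 3 (small fields).** Fix $r,t\ge2$ and $d\ge t+1$. There are constants $k_1$ and $\varepsilon>0$ such that an optimal, update-optimal $(r,t)$-code of dimension $k\ge k_1$ and distance $d$ exists over $\mathbb F_q$ in each of the following cases.

- (a) $d\le2t$, and $q$ is arbitrary.
- (b) $d\in\{2t+1,2t+2\}$ and $q\ge2+(tr)^{1/t}$.
- (c) $2t+3\le d\le2t^2+2t+2$ and $k\le\varepsilon q^{t+1}$. When $2t+3\le d\le2t^2+2$, an explicit construction works for all
$$k\le(q-d-2k_1)I_t(q)=q^{t+1}/t-O(q^t).$$
- (d) $d\ge2t^2+2t+3$ and $k\le\varepsilon q^\gamma$, where
$$U=\left\lfloor\frac{d-t}{t+1}\right\rfloor,\qquad \gamma=t+\frac{t}{U-1}.$$

For fixed $r,t,d$ and all large $k$, Theorems 2 and 3 give the following bounds on the least field size of an optimal code.

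| Distance | Least field size |
|---|---|
| $t+1\le d\le2t$ | $2$ |
| $d=2t+1,\ 2t+2$ | between $r^{1/t}$ and $7r^{1/t}$ |
| $2t+3\le d\le2t^2+2t+2$ | $\Theta(k^{1/(t+1)})$ |
| $d\ge2t^2+2t+3$ | $\Omega(k^{1/(t+1)})$ and $O(k^{1/\gamma})=o(k^{1/t})$ |

In particular, the field size can stay bounded as $k\to\infty$ if and only if $d\le2t+2$.

The main results are Theorem 3(c), Theorem 3(d) and the upper bound in Theorem 2(b). Theorem 3(a) is elementary and overlaps known binary families. It is included to complete the table.

Two questions remain open here. One is the exact exponent for $d>2t^2+2t+2$. The other is existence in the window left by Theorem 1, which contains the existence problem for projective planes ($r=t$, $k=r^2-r+1$).

## 2. Proof of Theorem 2

Take an optimal code and put $\rho=br-kt$, so that $0\le\rho\le r-1$. The light columns contain at least $kt$ nonzero entries, so there are at least $b$ of them. Fix $b$ light columns and call them *local*. Call the other $h$ columns of $P$ *global*. A row is *regular* if it has exactly $t$ nonzero local entries.

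**Lemma 4.**

- (i) A regular row is nonzero in every global column.
- (ii) At most $\rho$ rows are irregular. Together they have at most $(t+1)\rho$ nonzero local entries.
- (iii) At most $\rho$ local columns have weight less than $r$.

*Proof.* Every row of $G$ has weight at least $d=1+t+h$. It therefore has at least $t$ nonzero local entries, and if it has exactly $t$, then all its global entries are nonzero. This proves (i). The total number of nonzero local entries lies between $kt$ and $br=kt+\rho$. Counting by rows gives (ii), and counting by columns gives (iii). ∎

*Proof of Theorem 2(a).* We have $b\ge2rt>(t+2)\rho$. By Lemma 4, some local column has exactly $r$ nonzero entries, all in regular rows. Scale these $r$ rows so that their entries in this column equal 1.

Since $h\ge t$, we can fix $t$ global columns. If two of the scaled rows agreed on them, their difference would be a nonzero codeword of weight at most
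$$2+2(t-1)+(h-t)=d-1.$$
So the $r$ rows restrict to distinct elements of $(\mathbb F_q^*)^t$. ∎

*Proof of Theorem 2(b).* Since $h\ge t+2$, we can fix $t+2$ global columns. If two regular rows were proportional on them, a nonzero combination of these rows would have weight at most
$$2+2t+(h-t-2)=d-1.$$
There are $(q-1)^{t+1}$ proportionality classes in $(\mathbb F_q^*)^{t+2}$. Hence $k-\rho\le(q-1)^{t+1}$. ∎

## 3. Proof of Theorem 1

All our constructions have the same shape. Given a tight packing, index the rows of $G$ by its points. The columns of $G$ are:

- the columns of $I_k$;
- one *local* column for each block, with that block as its support;
- $h$ *global* columns with no zero entries.

Such a matrix generates an $(r,t)$-code of length $k+b+h$, and all its rows have weight $d$. **To prove that the code is optimal and update-optimal, it therefore suffices to show that every nonzero codeword has weight at least $d$.**

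### 3.1 The equivalences

The implication (3)⇒(1) is trivial.

For (1)⇒(2), Lemma 4 shows that every global column has weight at least $k-\rho>r$. So there are exactly $b$ light columns. Let each $i\in[k]$ select $t$ of them as in the definition of an $(r,t)$-code. To each light column, associate the block of indices that selected it. Two columns selected by $i$ have supports meeting only in $i$, so these blocks form a tight packing.

For (2)⇒(3) we extend the column splitting of pyramid codes [11], which is also used in [1, 2]. A field of size $O(n)$ could alternatively be obtained from the general theory of support-constrained codes [12].

**Proposition 5.** Suppose the blocks of a tight packing are coloured with $\chi$ colours so that intersecting blocks have different colours. Suppose there is an MDS code $W$ over $\mathbb F_q$ of length $k+\chi+h$ and distance $d$. Then an optimal, update-optimal $(r,t)$-code of dimension $k$ and distance $d$ exists over $\mathbb F_q$.

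*Proof.* Index the coordinates of $W$ by the points, the colours and $h$ global positions. In an MDS code of distance $d$, every set of $d$ coordinates is the support of a codeword. For each point $i$, choose $u_i\in W$ whose support consists of $i$, the $t$ colours of the blocks through $i$, and the global positions. Normalize it so that $u_i(i)=1$.

Let row $i$ of $G$ agree with $u_i$ on the points and the global positions. At each block $B\ni i$, give it the entry $u_i(\text{colour of }B)$.

Consider the linear map that adds together the local coordinates of each colour. It does not increase weight, and it sends $cG$ to $\sum_i c_iu_i\in W$. This word is nonzero when $c\ne0$, because its point coordinates equal $c$. Hence $\operatorname{wt}(cG)\ge d$. ∎

The case $\chi=t$ gives the optimal codes of [1, Theorem 5]. In general, a block meets at most $r(t-1)$ others, so greedy colouring gives $\chi\le r(t-1)+1$. Then $k+\chi+h\le k+d+rt$, and a Reed–Solomon code serves as $W$. This proves (2)⇒(3).

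### 3.2 Tight packings require $k\ge\frac12r\max(r,t)$

In a tight packing, $\sum_B(r-|B|)=br-kt\le r-1$. Counting the points on the blocks through one point gives
$$k\ge1+t(r-1)-(r-1)=1+(t-1)(r-1)\ge rt/2.$$
The last inequality is equivalent to $(r-2)(t-2)\ge0$.

Two blocks share at most one point, so $kt(t-1)\le b(b-1)$. Since $b-1<kt/r$, it follows that $b>r(t-1)$. Therefore $kt/r>b-1\ge r(t-1)$, which gives $k>r^2/2$.

### 3.3 Tight packings exist for $k\ge4r\max(r,t)$

We start from a difference construction, as in [1]. We then add points by switching edges, in the spirit of the extension method for configurations [13].

Put $M=\max(r,t)$ and write $k=rm+\kappa$ with $0\le\kappa<r$. Then $m\ge4M$.

**Step 1: a packing on $rm$ points.** Choose a prime $p$ with $M\le p\le2M$. Let $\sigma_{ij}\in\{0,\dots,p-1\}$ be the residue of $ij$ modulo $p$. Take points $(i,x)\in[r]\times\mathbb Z_m$ and blocks $(j,y)\in[t]\times\mathbb Z_m$, and make them incident when $y=x+\sigma_{ij}$.

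Call the points with a fixed $i$ a *group*, and the blocks with a fixed $j$ a *class*. In the incidence graph, each group and each class are joined by a perfect matching.

A 4-cycle would give $i\ne i'$ and $j\ne j'$ with
$$\sigma_{ij}-\sigma_{i'j}-\sigma_{ij'}+\sigma_{i'j'}\equiv0\pmod m.$$
The integer on the left is congruent to $(i-i')(j-j')\not\equiv0$ modulo $p$, so it is nonzero. Its absolute value is at most $2(p-1)<m$. Hence there is no 4-cycle.

**Step 2: the remaining $\kappa$ points.** Add $\kappa$ new points and $\lceil\kappa t/r\rceil\le t$ new blocks. There are now $b$ blocks in total. Assign each new point to a class, with at most $\lceil r/t\rceil$ per class. Assign each new block to a group, with at most $\lceil t/r\rceil$ per group.

Make a list of $\kappa t$ pairs $(z,D)$, with repetitions allowed, in which each new point $z$ occurs $t$ times and each new block $D$ occurs at most $r$ times. For each pair in turn, choose an old edge $vB$ between the group assigned to $D$ and the class assigned to $z$, vertex-disjoint from all edges chosen earlier.

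Such an edge always exists. Each class is used at most $t\lceil r/t\rceil<r+t$ times, and each group at most $r\lceil t/r\rceil<r+t$ times. So fewer than $2(r+t)\le m$ edges of the relevant matching are excluded.

Replace each chosen edge $vB$ by the two edges $zB$ and $vD$. Old vertices keep their degrees, new points have degree $t$, and new blocks have degree at most $r$.

Any 4-cycle must pass through a new vertex. Its two neighbours on the cycle are old vertices in one class or in one group, so they have no common old neighbour. They have no second common new neighbour either, because each old vertex has at most one new neighbour. So there is no 4-cycle, and we have a tight packing. This completes the proof of Theorem 1. ∎

## 4. Packings of large girth

From now on $r,t,d$ are fixed, and implied constants depend only on them. Call a packing **sparse** if its incidence graph has no cycle of length less than $2d$. The next proof is a switching argument of the kind used by Erdős and Sachs [14].

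**Lemma 6.** A sparse tight packing on $k$ points exists for all sufficiently large $k$.

*Proof.* Consider bipartite multigraphs with $k$ point vertices of degree $t$ and $b$ block vertices of degree at most $r$. They exist because $kt\le br$. Count parallel edges as 2-cycles. Choose such a multigraph with the largest girth $\ell$ and, subject to that, with the fewest $\ell$-cycles.

Suppose $\ell<2d$, and let $vB$ be an edge on an $\ell$-cycle. The degrees are bounded, so for large $k$ some edge $v'B'$ has both ends at distance at least $2d$ from $\{v,B\}$. Replace $vB$ and $v'B'$ by $vB'$ and $v'B$.

Consider a cycle that uses a new edge. If it contains an old path from $\{v,B\}$ to $\{v',B'\}$, its length exceeds $2d$. Otherwise it consists of both new edges, an old $v$–$B$ path and an old $v'$–$B'$ path. These paths avoid the deleted edges, so each has length at least $\ell-1$. The cycle then has length at least $2\ell$.

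We have destroyed an $\ell$-cycle and created no cycle of length at most $\ell$, a contradiction. Hence $\ell\ge2d\ge6$, and the graph is the incidence graph of a sparse tight packing. ∎

Fix a multiple $k_1$ of $r$ beyond the threshold of Lemma 6. Every $k\ge k_1$ can be written as
$$k=\nu k_1+k_2,\qquad \nu\ge0,\quad k_1\le k_2<2k_1. \tag{2}$$
Take the disjoint union of $\nu$ sparse tight packings on $k_1$ points and one on $k_2$ points. It is sparse, and it is tight because $r\mid k_1$. We call its constituents **pieces**.

From now on, all nonzero local entries of $G$ equal 1. The *local weight* of a message $c$ is
$$w(c)=\operatorname{wt}(c)+\#\Big\{B:\sum_{i\in B}c_i\ne0\Big\}.$$
This is the weight of $cG$ outside the global columns. When checking the distance, only messages with $w(c)<d$ need attention.

Suppose $c$ has support $S$ of size $s$, with $0<s<d$. By sparsity, $S$ and the blocks meeting $S$ induce a forest. Let $u$ be the number of its components. Call a block *cancelled* if it meets $S$ and $\sum_{i\in B}c_i=0$. Let $e$ be the number of cancelled blocks. We call $(s,u,e)$ the *type* of $c$.

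**Lemma 7.** Consider any disjoint union of pieces, with $K$ points in total.

(i) A message of type $(s,u,e)$ satisfies
$$e\le s-u,\qquad w(c)=st+u-e\ \ge\ s(t-1)+2u\ \ge\ s+t. \tag{3}$$

(ii) Up to scalar multiples, there are $O(K^uq^{s-e-1})$ messages of type $(s,u,e)$.

*Proof.* (i) Let $N$ be the set of blocks meeting $S$. The forest has $st$ edges and $s+|N|$ vertices, so $s+|N|=st+u$. This gives the formula for $w(c)$. It also gives
$$\sum_{B\in N}(|B\cap S|-1)=s-u.$$
A cancelled block contains at least two points of $S$, so $e\le s-u$. The last inequality in (3) follows from $u\ge1$ and $(s-1)(t-2)\ge0$.

(ii) Choose one point in each component, in at most $K^u$ ways. Since $s$ and all degrees are bounded, there are then $O(1)$ choices for $S$ and for the set of cancelled blocks.

The $e$ cancellation equations on $\mathbb F_q^S$ are linearly independent. To see this, root each tree at a point. In any nonempty set of cancelled blocks, a block of greatest depth has a child point that lies in no other block of the set.

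The solution space therefore has dimension $s-e$, and it contains at most $2q^{s-e-1}$ one-dimensional subspaces. ∎

## 5. Bounded fields: Theorem 3(a) and (b)

Use a sparse tight packing on $k$ points. A message with $s=1$ gives a multiple of a row, which has weight $d$. So it suffices to consider messages with $s\ge2$ and $w(c)<d$.

**Part (a).** Make all global entries 1. For $2\le s<d$, (3) gives $w(c)\ge2t\ge d$. So there are no messages left to consider. ∎

**Part (b).** First let $d=2t+2$, so that $h=t+1$. Put
$$V=\Big\{v\in(\mathbb F_q^*)^{t+1}:\ \sum_jv_j=1\Big\}.$$
Then $|V|\ge(q-1)^{t-1}(q-2)\ge(q-2)^t\ge tr$. Each point shares a block with at most $t(r-1)$ others. We can therefore assign vectors $v^{(i)}\in V$ to the points greedily, so that points in a common block receive different vectors.

Use $v^{(i)}$ as the global part of row $i$. The global coordinates of $cG$ then sum to $\sum_ic_i$.

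Suppose $s\ge2$ and $w(c)\le2t+1$. By (3), $u=1$, and one of the following cases occurs.

- **$s=2$, $e=1$.** Here $w(c)=2t$, and the nonzero entries of $c$ are proportional to $(1,-1)$. The global part is nonzero and has coordinate sum zero, so it has weight at least 2.
- **$s=2$, $e=0$.** Here $w(c)=2t+1$ and $\sum_i c_i\ne0$. So the global part is nonzero.
- **$t=2$, $s=3$, $e=2$.** Here $w(c)=5=2t+1$. The two cancelled blocks join the three points in a path, so the nonzero entries of $c$ are proportional to $(1,-1,1)$. Again $\sum_i c_i\ne0$, and the global part is nonzero.

In every case $\operatorname{wt}(cG)\ge2t+2$.

For $d=2t+1$, take the code just constructed, with its constant $k_1$, and delete one global column. ∎

## 6. Dimension of order $q^{t+1}$: Theorem 3(c)

We describe the global columns by rational functions, as in Goppa's construction [15]. We use the following observation.

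**Lemma 8.** Let $F\ne0$ be a linear combination of reciprocals of polynomials of degree $t+1$. If $F=A/Q$ with polynomials $A,Q$ and $\deg Q\le w$, then $F$ has at most $w-t-1$ zeros in $\mathbb F_q$.

*Proof.* Each summand vanishes to order $t+1$ at infinity. Hence $\deg A\le\deg Q-t-1$. ∎

Each row will receive a denominator of degree $t+1$. Points that share a block give messages of small local weight. We compensate by giving their denominators a common factor of degree $t$.

### 6.1 The construction

Let $m$ be an integer with $2k_1<m\le q-h$, and suppose that
$$k_1\le k\le(m-2k_1)I_t(q). \tag{4}$$
Take the packing given by (2). Put its pieces one at a time into *bins* of capacity $m$ points, opening a new bin only when the next piece does not fit. Every bin except the last contains more than $m-2k_1$ points. By (4), at most $I_t(q)$ bins are used.

Label the bins by distinct monic irreducible polynomials $g$ of degree $t$. Fix distinct elements $a_1,\dots,a_h\in\mathbb F_q$. Give each point $i$ an element $\alpha_i\in\mathbb F_q\setminus\{a_1,\dots,a_h\}$, so that the $\alpha_i$ are distinct within each bin. Also give each point a multiplier $\lambda_i\in\mathbb F_q^*$, to be specified below.

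For a point $i$ in bin $g$, define the $j$-th global entry of row $i$ to be
$$\frac{\lambda_i}{g(a_j)\,(a_j-\alpha_i)}. \tag{5}$$
These entries are defined and nonzero, because $g$ is irreducible of degree $t\ge2$.

For a message $c$, let $c_g$ be its restriction to bin $g$, and let $s_g=\operatorname{wt}(c_g)$. Call the bin *active* if $s_g>0$. Put
$$R_g(x)=\sum_{i\text{ in bin }g}\frac{c_i\lambda_i}{x-\alpha_i},\qquad F(x)=\sum_g\frac{R_g(x)}{g(x)}.$$
The global part of $cG$ is $(F(a_1),\dots,F(a_h))$. Each block lies inside one bin, so $w(c)=\sum_gw(c_g)$.

Fix a root $\theta_g\in\mathbb F_{q^t}$ of each $g$. For an active bin, $R_g$ is nonzero, since its poles are distinct. Its numerator has degree at most $s_g-1$. If $R_g(\theta_g)=0$, then $g$ divides this numerator. Thus
$$s_g>0\ \text{ and }\ R_g(\theta_g)=0\quad\Longrightarrow\quad s_g\ge t+1. \tag{6}$$
Equivalently, within a bin, any $t$ of the elements $1/(\theta_g-\alpha_i)$ are linearly independent over $\mathbb F_q$.

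**Lemma 9.** If $c\ne0$ and $\operatorname{wt}(cG)<d$, then at least two bins are active, and $R_g(\theta_g)=0$ for every active bin $g$.

*Proof.* Put $w=w(c)<d$. The polynomial
$$Q=\prod_{g\text{ active}}\Big(g(x)\prod_{i\in\operatorname{supp}c_g}(x-\alpha_i)\Big)$$
is a common denominator for $F$. By (3),
$$\deg Q=\sum_{g\text{ active}}(s_g+t)\le\sum_gw(c_g)=w.$$
If $F\ne0$, Lemma 8 gives
$$\operatorname{wt}(cG)\ge w+h-(w-t-1)=d,$$
a contradiction. So $F=0$.

Each active bin contributes a nonzero summand to $F$, so at least two bins are active. The summands from bins other than $g$ have no pole at $\theta_g$. Hence $R_g/g$ has no pole there either, which forces $R_g(\theta_g)=0$. ∎

### 6.2 The range $d\le2t^2+2$

Take $m=q-d$ and all $\lambda_i=1$. Suppose a nonzero codeword $cG$ has weight less than $d$. By Lemma 9 and (6), two bins have $s_g\ge t+1$. By (3), each of them has
$$w(c_g)\ge(t+1)(t-1)+2=t^2+1.$$
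So $w(c)\ge2t^2+2\ge d$, a contradiction. This proves the explicit part of Theorem 3(c).

### 6.3 The range $2t^2+2<d\le2t^2+2t+2$

Take $m=\lfloor\eta q\rfloor$, where $0<\eta\le\frac12$ is a small constant. We claim that the multipliers in each bin can be chosen so that
$$c_g\ne0\ \text{ and }\ R_g(\theta_g)=0\quad\Longrightarrow\quad w(c_g)\ge t^2+t+1. \tag{7}$$

Fix a bin, and choose its multipliers independently and uniformly from $\mathbb F_q^*$. By (6), a message on this bin can violate (7) only if its support size $s$ and its local weight $w$ satisfy $s\ge t+1$ and $w\le t^2+t$. Call such a message a *candidate*.

Since $t^2+t<d$, every candidate has a type $(s,u,e)$. By (3),
$$u+s-e=w-s(t-1)\le t^2+t-(t^2-1)=t+1.$$
By Lemma 7(ii), the number of candidates of this type, up to scalars, is
$$O(m^uq^{s-e-1})=O(\eta^uq^{u+s-e-1})=O(\eta q^t).$$
There are $O(1)$ types.

Fix a candidate, and condition on all multipliers except $t$ that belong to its support. By the linear independence noted after (6), the equation $R_g(\theta_g)=0$ has at most one solution in these $t$ multipliers. So it holds with probability at most $(q-1)^{-t}$.

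The probability that (7) fails is therefore $O(\eta)$, which is less than 1 for small $\eta$. This proves the claim. Make such a choice separately in every bin.

By Lemma 9 and (7), a nonzero codeword of weight less than $d$ would have $w(c)\ge2(t^2+t+1)\ge d$. This is impossible.

Finally, in both ranges the right side of (4) is $\Omega(q^{t+1})$ for large $q$. When $\varepsilon$ is small, the assumption $k_1\le k\le\varepsilon q^{t+1}$ forces $q$ to be large. It then implies both $2k_1<m\le q-h$ and (4). This proves Theorem 3(c). ∎

**Example.** Let $r=3$, $t=2$, $d=8$ and $q=256$. The Tutte–Coxeter graph is cubic, with 30 vertices, 45 edges and girth 8. Taking its edges as points and its vertices as blocks gives a sparse tight packing. Put five copies in each of the $I_2(256)=32640$ bins. Formula (5) with all $\lambda_i=1$ gives an optimal code of dimension $7{,}344{,}000$. The upper bound of Theorem 2(b) is $16{,}581{,}377$. The MDS-based constructions of [1, 2] are limited to $k\le255$ over this field.

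## 7. Larger distances: Theorem 3(d)

Here we use irreducible denominators and random evaluation points, followed by the standard deletion method.

Since $d-t\ge2t^2+t+3\ge(t+1)(t+2)$, we have $U\ge t+2$. Hence $t<\gamma<t+1$. Let $k_1\le k\le\varepsilon q^\gamma$. As before, taking $\varepsilon$ small forces $q$ to be large.

Write $k$ as in (2). Take the disjoint union of $2k$ pieces on $k_1$ points and a further $2k$ pieces on $k_2$ points. This union has fewer than $6k_1k$ points, and $6k_1k\le I_{t+1}(q)$ when $\varepsilon$ is small. Assign distinct monic irreducible polynomials $f_i$ of degree $t+1$ to its points.

Choose a uniformly random tuple $(a_1,\dots,a_h)$ of distinct elements of $\mathbb F_q$. Give row $i$ the global entries $1/f_i(a_j)$, which are all nonzero. Call a nonzero message *bad* if its codeword has weight less than $d$.

Let $c$ have type $(s,u,e)$ and local weight $w<d$. The function $F_c=\sum_ic_i/f_i$ is nonzero, because the $f_i$ are distinct irreducibles. By Lemma 8, it has at most $(s-1)(t+1)$ zeros. The message is bad exactly when at least
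$$h-(d-1-w)=w-t$$
of the $a_j$ are zeros of $F_c$.

**Case $s=u$.** Then $e=0$ and $w-t=(s-1)(t+1)+1$. Such a message is never bad.

**Case $s\ge u+1$.** By (3),
$$d-1\ge w\ge u(t+1)+t-1,$$
so $u\le U$. Since $F_c$ has $O(1)$ zeros and $h=O(1)$, the message is bad with probability $O(q^{-(w-t)})$.

By Lemma 7, the expected number of bad messages of this type, up to scalars, is
$$O\big(k^uq^{s-e-1-(w-t)}\big)=O\big(k^uq^{-u-(s-1)(t-1)}\big)=O\big(k^uq^{-tu}\big).$$
The last step uses $s-1\ge u$.

For $u=1$, this is $O(kq^{-t})$. For $2\le u\le U$, we have $\gamma=tU/(U-1)\le tu/(u-1)$, and so
$$k^uq^{-tu}\le k\,\varepsilon^{u-1}q^{\gamma(u-1)-tu}\le\varepsilon k.$$
Summing over the $O(1)$ types, the expected number of bad messages up to scalars is $O((\varepsilon+q^{-t})k)$. This is at most $k$ when $\varepsilon$ is small.

Fix evaluation points for which there are at most $k$ bad messages up to scalars. For each of them, delete one piece that meets its support. At least $k$ pieces of each kind remain. Keep $\nu$ pieces of the first kind and one of the second. Discard the rows, identity columns and local columns of all other pieces.

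The pieces kept form a tight packing on exactly $k$ points. A message supported on them has the same codeword weight as before, and none of these messages is bad. The resulting code is therefore optimal and update-optimal. This completes the proof of Theorem 3. ∎
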